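\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sfs}{\mathrm{sfs}}

\title{Larger Tri-Coloured Sum-Free Sets in Cyclic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Behrend~\cite{Behrend} showed that $\Z_N$ has a subset of density
$2^{-(c+o(1))\sqrt{\log_2N}}$ with no three-term arithmetic progression, where
$c=2\sqrt2$. The constant was lowered to about $2.667$ by Elsholtz, Hunter,
Proske and Sauermann~\cite{EHPS}, and to about $2.607$ by Elsholtz and
Roth~\cite{ElsholtzRoth}.

Each of these sets gives a tri-coloured sum-free set of the same size. In
$\Z_q^n$ with $q$ fixed, Kleinberg, Sawin and Speyer~\cite{KSS} and
Pebody~\cite{Pebody} built much larger tri-coloured sum-free sets directly,
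starting from three digit distributions that can be coupled to have constant
sum. In cyclic groups, progression-free sets have remained the best known source.

We carry the method of~\cite{KSS} over to cyclic groups, using digit distributions whose
constant-sum couplings are forced to lie on very few triples. This gives
tri-coloured sum-free sets in every $\Z_N$ with $c=\sqrt{8/3}\approx1.633$. It
also raises the constant in the lower bound for Green's arithmetic removal lemma
from about $0.147$ to $3/8$. The true order of growth is left open.
\end{abstract}

\section{Introduction and Definitions}

A family of triples $(a_i,b_i,c_i)$ of elements of an abelian group $G$ is a
\emph{tri-coloured sum-free set} if $a_i+b_j+c_k=0$ holds exactly when $i=j=k$.
The largest size of such a family is denoted $\sfs(G)$. If $X\subseteq G$ has no
solutions to $x+y=2z$ other than those with $x=y=z$, then the triples
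$(x,x,-2x)$ with $x\in X$ form such a family. Throughout, logarithms are to
base~2, $[q]$ means $\{0,1,\ldots,q-1\}$, and implied constants are absolute.

For powers of a fixed group the problem is well understood. Put
\[\theta_q=\min_{\beta>0}\beta^{-(q-1)/3}(1+\beta+\cdots+\beta^{q-1}).\]
Blasiak et al.~\cite{Blasiak}, following Ellenberg and Gijswijt~\cite{EG},
proved the upper bound in the next theorem. The lower bound is due to Kleinberg,
Sawin and Speyer~\cite{KSS} together with Pebody~\cite{Pebody}.

\begin{thm}\label{T:kss}
For a fixed prime power $q$, we have $\sfs(\Z_q^n)=\theta_q^{(1+o(1))n}$.
\end{thm}

Much less is known for cyclic groups; see Aaronson~\cite{Aaronson}. The upper
bounds on $\sfs(\Z_N)$ come from removal lemmas~\cite{Green,Fox} and are barely
better than $o(N)$. The lower bounds come from progression-free sets, beginning
with Behrend's theorem~\cite{Behrend}. This is the only substantial result we
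use without proof, and we need it in the following form.

\begin{thm}\label{T:behrend}
There is a constant $C$ such that, for each $N\ge2$, some $B\subseteq\Z_N$ of
size at least $N2^{-C\sqrt{\log N}}$ has no solutions to $x+y=2z$ other than
those with $x=y=z$.
\end{thm}

Behrend's construction gives $\sfs(\Z_N)\ge N2^{-(c+o(1))\sqrt{\log N}}$ with
$c=2\sqrt2$. The progression-free sets of Elsholtz, Hunter, Proske and
Sauermann~\cite{EHPS} give $c\approx2.667$, and those of Elsholtz and
Roth~\cite{ElsholtzRoth} give $c\approx2.607$. Hunter~\cite{Hunter} has pointed
to the multicoloured problem in the integers as a place to look for better
constructions, but we know of no earlier one that gains from the freedom to use
three different sets.

To explain our approach, we recall where the lower bound in Theorem~\ref{T:kss}
comes from. Following Pebody, call three distributions on $[q]$
\emph{compatible} if they are the marginals of a random triple with constant
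sum. Write $\eta(\pi)=-\sum_d\pi(d)\log\pi(d)$ for entropy. Kleinberg, Sawin and
Speyer take triples of words of length $n$ whose columns are drawn from a
coupling with sum $q-1$. They then use a random hash, together with
Theorem~\ref{T:behrend}, to destroy the unwanted solutions. About $2^{n\eta}$
triples survive, where $\eta$ is the entropy of a marginal.

Pebody proved that any three decreasing distributions on $[q]$ whose means add
up to $q-1$ are compatible, which allows $\eta=\log\theta_q$. His proof reduces
to simple distributions, namely uniform distributions and mixtures of two of
them. One of its basic couplings splits a uniform variable into a sum of two
smaller uniform variables.

In $\Z_N$ it is natural to use the digits of a number in base $q$, where $n$ and
$\log q$ both have order $\sqrt{\log N}$. The difficulty is that a word can now
lie in $N^{1-o(1)}$ solutions. The hash then needs a progression-free set modulo
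a number almost as large as $N$, and nothing has been gained. So we need
distributions that are compatible in very few ways.

The ones we use resemble Pebody's simple distributions. Ours are, up to rounding, the
equal mixture of the uniform distribution on $[q]$ and the uniform distribution
on its bottom third. We show that every constant-sum coupling of them is
supported on one fixed set of $2q-1$ triples. Their entropy is
$\log q-\frac13+o(1)$, which is close to the optimum
$\log\theta_q\approx\log q-0.249$. For comparison, Behrend's digits have entropy
$\log q-1$. The outcome is the following.

\begin{thm}\label{T:main}
For all sufficiently large $N$,
\[\sfs(\Z_N)\ge N\,2^{-\sqrt{(8/3)\log N}-O((\log N)^{1/4})}.\]
\end{thm}

Green's arithmetic removal lemma~\cite{Green} says that for each $\epsilon>0$
there is a $\delta>0$ with the following property. If
$A\subseteq\{1,\ldots,N\}$ has at most $\delta N^2$ solutions to $x+y=z$, then
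$A$ can be made sum-free by deleting at most $\epsilon N$ elements. Green used
Behrend's sets to show that $\delta$ cannot be polynomial in $\epsilon$. With
the sets of~\cite{ElsholtzRoth} one gets
$\delta\le\epsilon^{(\kappa-o(1))\log(1/\epsilon)}$ for $\kappa\approx0.147$.
Theorem~\ref{T:main} allows $\kappa=3/8$.

\begin{cor}\label{C:removal}
Fix $0<\kappa<3/8$. For all sufficiently small $\epsilon>0$, and all $N$
sufficiently large in terms of $\epsilon$, some $A\subseteq\{1,\ldots,N\}$ has
at most $\epsilon^{\kappa\log(1/\epsilon)}N^2$ solutions to $x+y=z$ and cannot
be made sum-free by deleting at most $\epsilon N$ elements.
\end{cor}

These results improve the constant in the exponent, and do not determine the
order of $\sfs(\Z_N)$. They also do not improve the lower bound for the triangle
removal lemma in graphs, where Hunter~\cite{Hunter} has a better constant from a
construction that does not come from a tri-coloured sum-free set.

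Several ingredients are borrowed. The hashing argument goes back to Coppersmith
and Winograd~\cite{CW}, and we use it as in~\cite{KSS}, which is also the source
of the idea of controlling carries by digit sums. Cutting out a set of triples
by weights is Strassen's combinatorial degeneration~\cite{Strassen}; see
also~\cite{CFTZ}. Quadratic weights go back to Behrend. Couplings in which two
of three coordinates agree and the odd one out is chosen at random appear in
work on mixability and optimal transport~\cite{WangWang,GladkovZimin}.

\section{Rigid Distributions}

In this section we construct the digit distributions, together with weights that
control all of their couplings.

Let $q=3m-1$ with $m\ge2$. Call $d\in[q]$ \emph{small} if $d\le m-1$, and then
call $m-1-d\in[m]$ its \emph{depth}. Otherwise call $d$ \emph{large}, and call
$d-m\in[2m-1]$ its \emph{height}.

For $l\in\{1,2,3\}$ and $u\in[2m-1]$, define a triple $\tau(l,u)\in[q]^3$ as
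follows. Position $l$ holds the large digit of height $u$. If $i<j$ are the
other two positions, then position $i$ holds the small digit of depth
$\lceil u/2\rceil$, and position $j$ holds the small digit of depth
$\lfloor u/2\rfloor$. The three digits add up to $(m+u)+2(m-1)-u=q-1$. Let $T$
be the set of all these triples, so that $|T|=3(2m-1)=2q-1$.

\begin{lem}\label{L:weights}
There are functions $f_1,f_2,f_3:[q]\to\Z$, bounded in absolute value by $q^2$,
such that every $(d_1,d_2,d_3)\in[q]^3$ with $d_1+d_2+d_3=q-1$ satisfies
\[f_1(d_1)+f_2(d_2)+f_3(d_3)\ge0,\]
with equality if and only if $(d_1,d_2,d_3)\in T$.
\end{lem}

\begin{proof}
Put $g_j(s)=2s^2+js$ for $j=1,2,3$. When $\{i,j,l\}=\{1,2,3\}$ and $i<j$, put
\[h_l(u)=g_i(\lceil u/2\rceil)+g_j(\lfloor u/2\rfloor).\]
Let $f_j(d)=g_j(s)$ if $d$ is small of depth $s$, and let $f_j(d)=-h_j(u)$ if
$d$ is large of height $u$. We have $0\le g_j(s)\le2m^2$ for $s\in[m]$, so
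$|f_j|\le4m^2\le q^2$.

Write $e=\lceil u/2\rceil-\lfloor u/2\rfloor\in\{0,1\}$. For any integer $t$,
\begin{equation}\label{E:split}
g_i(\lceil u/2\rceil+t)+g_j(\lfloor u/2\rfloor-t)-h_l(u)
=t\bigl(4t+4e-(j-i)\bigr).
\end{equation}
Since $j-i$ is 1 or 2, the bracket on the right is positive for $t\ge1$ and
negative for $t\le-1$. So \eqref{E:split} is positive unless $t=0$. Choosing $t$
to make one of the two arguments zero shows in particular that
\begin{equation}\label{E:oneside}
h_l(u)\le g_k(u)\qquad\text{whenever }k\ne l.
\end{equation}

Now take a triple with sum $q-1=3m-2$. Three small digits add up to at most
$3m-3$ and three large digits to at least $3m$, so either one or two of the
digits are large.

Suppose one digit is large, with position $l$ and height $u$. The depths of the
other two then add up to $u$. The total weight is therefore the left side of
\eqref{E:split} for some $t$. It is non-negative, and vanishes exactly when the
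triple is $\tau(l,u)$.

Suppose two digits are large, with heights $u$ and $u'$. The triple is then not
in $T$, and its small digit has depth $u+u'+1$. If that digit is in position
$k$, then by \eqref{E:oneside} the total weight is at least
$g_k(u+u'+1)-g_k(u)-g_k(u')$, which is positive.
\end{proof}

Let $\pi_1,\pi_2,\pi_3$ be the marginals of the uniform distribution on $T$.
They are compatible by construction.

\begin{cor}\label{C:rigid}
In any given position, each large digit occurs in exactly one member of $T$, and
each small digit occurs in at most four. Each $\pi_j$ has entropy at least
$\log(2q-1)-\frac43$, and every constant-sum coupling of $\pi_1,\pi_2,\pi_3$ is
supported on $T$.
\end{cor}

\begin{proof}
A large digit in position $j$ determines both $l$ and $u$. A small digit in
position $j$ leaves two choices for $l$, and then at most two for $u$.

So $\pi_j$ gives each large digit probability $1/(2q-1)$ and each small digit
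probability at most $4/(2q-1)$. The small digits have total probability $2/3$,
and the entropy bound follows.

In a constant-sum coupling the constant is the sum of the means, which is $q-1$.
The expected total weight depends only on the marginals, so it is zero. By
Lemma~\ref{L:weights} the coupling is supported on $T$.
\end{proof}

Every small digit other than $0$ and $m-1$ has probability exactly $4/(2q-1)$.
Thus each $\pi_j$ is within $O(1/q)$ in total variation of the equal mixture of
the uniform distributions on $[m]$ and $[q]$, as claimed in the introduction.

\section{The Hashing Step}

We next pass from digits to words. A \emph{word} is an element
$x=(x_0,\ldots,x_{n-1})$ of $[q]^n$, and the \emph{columns} of a triple of words
$(x,y,z)$ are the triples $(x_i,y_i,z_i)$. Write $T^n$ for the set of triples of
words whose columns all lie in $T$.

Let $E$ be a set of triples of words. Call $S\subseteq E$ \emph{induced in $E$}
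if the following holds. Whenever $x$ is the first word of $e\in S$, $y$ is the
second word of $e'\in S$, $z$ is the third word of $e''\in S$, and
$(x,y,z)\in E$, we have $e=e'=e''$.

The next lemma is standard~\cite{CW,KSS}. We include the proof because we need a
bound that is uniform in $q$.

\begin{lem}\label{L:hash}
Let $E$ be a set of triples of words in which every column has sum $q-1$. Let
$\Delta\ge q$, and suppose that each word occurs in each position in at most
$\Delta$ members of $E$. Then some $S$ that is induced in $E$ has
\[|S|\ge\frac{|E|}{24\Delta}\,2^{-C\sqrt{\log(12\Delta)}},\]
where $C$ is the constant in Theorem~\ref{T:behrend}.
\end{lem}

\begin{proof}
Choose a prime $p$ with $6\Delta<p\le12\Delta$, and take $B\subseteq\Z_p$ from
Theorem~\ref{T:behrend}. Choose $\alpha,\beta\in\Z_p$ and $w\in\Z_p^n$ uniformly
and independently. With $\mathbf1$ denoting the all-ones vector, define maps to
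$\Z_p$ by
\[H_1(x)=\alpha+w\cdot x,\qquad H_2(y)=\beta+w\cdot y,\qquad
H_3(z)=\tfrac12\bigl(\alpha+\beta+w\cdot((q-1)\mathbf1-z)\bigr).\]
Every $(x,y,z)\in E$ satisfies $H_1(x)+H_2(y)=2H_3(z)$. Say that the triple is
\emph{kept} if all three values lie in $B$. By the choice of $B$, the three
values are then equal, and a triple is kept exactly when $H_1(x)=H_2(y)\in B$.
For every fixed $w$, this has probability $|B|/p^2$.

Suppose that distinct $e,e'\in E$ have the same word in some position. As the
column sums are fixed, they differ in both other positions. Let $v$ be the
difference of their words in one of those positions. Since $p>q$, the vector $v$
is non-zero modulo $p$. If $e$ and $e'$ are both kept then all six of their hash
values agree, so $w\cdot v=0$. Hence both are kept with probability at most
$|B|/p^3$.

Let $S$ consist of the kept triples that do not have the same word in the same
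position as any other kept triple. The expected size of $S$ is at least
\[|E|\frac{|B|}{p^2}\Bigl(1-\frac{3\Delta}p\Bigr)\ge\frac{|E||B|}{2p^2}
\ge\frac{|E|}{24\Delta}\,2^{-C\sqrt{\log(12\Delta)}}.\]

It remains to check that $S$ is induced in $E$. If $x,y,z$ come from
$e,e',e''\in S$ and $(x,y,z)\in E$, then $H_1(x)$, $H_2(y)$ and $H_3(z)$ lie in
$B$, so $(x,y,z)$ is kept. It shares a word with each of $e$, $e'$ and $e''$, so
it equals each of them.
\end{proof}

For our digits $\Delta$ does not grow with $q$, and so the loss from
Theorem~\ref{T:behrend} is small.

\begin{cor}\label{C:hash}
Let $n=3r$ and $q=3m-1$, with $n\le q\le16^r$. Then some $S$ that is induced in
$T^n$ has $|S|\ge q^n2^{-r-O(\sqrt r)}$.
\end{cor}

\begin{proof}
Let $E$ be the set of members of $T^n$ in which each of the three words has
exactly $r$ large digits. The multinomial coefficient $n!/(r!)^3$ is the largest
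of at most $(n+1)^2$ terms that add up to $3^n$. Hence
\[|E|=\frac{n!}{(r!)^3}(2m-1)^n\ge\frac{(2q-1)^n}{(n+1)^2}
\ge\frac{(2q)^n}{2(n+1)^2},\]
where the last step uses $n\le q$.

A word of a member of $E$ has $2r$ small digits. By Corollary~\ref{C:rigid}, it
occurs in a given position in at most $\Delta=4^{2r}=16^r$ members. Since
$(2q)^n/\Delta=q^n2^{-r}$, Lemma~\ref{L:hash} gives a set $S$ of the required
size that is induced in $E$.

Finally, a triple in $T^n$ whose three words come from members of $E$ has $r$
large digits in each word, and so lies in $E$. Thus $S$ is induced in $T^n$ as
well.
\end{proof}

\section{The Carries}

In this section we turn words into integers. Write $\nu(x)=\sum_ix_iq^i$ for the
value of a word in base $q$, and $\sigma(x)=\sum_ix_i$ for its digit sum. A
bound on the digit sums will rule out carries, and one extra leading digit will
record the weights.

\begin{lem}\label{L:carries}
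Suppose that words $x,y,z$ satisfy
\[\nu(x)+\nu(y)+\nu(z)\equiv-1\pmod{q^n}\quad\text{and}\quad
\sigma(x)+\sigma(y)+\sigma(z)<(n+1)(q-1).\]
Then every column of $(x,y,z)$ has sum $q-1$.
\end{lem}

\begin{proof}
Add the three numbers in base $q$, and let $k_i\ge0$ be the carry into place
$i$, so that $k_0=0$. The last $n$ digits of the total are all $q-1$. Therefore
$x_i+y_i+z_i+k_i=q-1+qk_{i+1}$ for $0\le i<n$. Summing over $i$ gives
\[\sigma(x)+\sigma(y)+\sigma(z)=n(q-1)+(q-1)(k_1+\cdots+k_{n-1})+qk_n.\]
The bound on the left side forces every $k_i$ to be zero.
\end{proof}

\begin{cor}\label{C:embed}
Let $q=3m-1$, let $S$ be induced in $T^n$, and let $N\ge4nq^{n+2}$. Then
$\sfs(\Z_N)\ge|S|/(3n)^3$.
\end{cor}

\begin{proof}
Every word has digit sum less than $3mn$. So there is a set $S'\subseteq S$ of
size at least $|S|/(3n)^3$ on which $\lfloor\sigma(x)/m\rfloor$,
$\lfloor\sigma(y)/m\rfloor$ and $\lfloor\sigma(z)/m\rfloor$ are all constant.
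The three digit sums of a member of $S'$ add up to $n(q-1)$. Hence if $x$, $y$
and $z$ are the first, second and third words of any three members of $S'$, then
\begin{equation}\label{E:digitsum}
\sigma(x)+\sigma(y)+\sigma(z)\le n(q-1)+3(m-1)<(n+1)(q-1).
\end{equation}

Put $F_j(x)=\sum_if_j(x_i)$, with $f_j$ as in Lemma~\ref{L:weights}. To each
$(x,y,z)\in S'$ attach the integers
\begin{align*}
a(x)&=\nu(x)+q^nF_1(x),\\
b(y)&=\nu(y)+q^nF_2(y),\\
c(z)&=\nu(z)+q^nF_3(z)-(q^n-1).
\end{align*}
Each column of $(x,y,z)$ has sum $q-1$ and total weight zero, so
$a(x)+b(y)+c(z)=0$.

Conversely, let $x,y,z$ be the first, second and third words of
$e,e',e''\in S'$, and suppose that $a(x)+b(y)+c(z)\equiv0\pmod N$. Since
\[|a(x)+b(y)+c(z)|\le2q^n+3nq^{n+2}<N,\]
the sum is zero as an integer. Reducing modulo $q^n$ and using
\eqref{E:digitsum}, we see from Lemma~\ref{L:carries} that every column of
$(x,y,z)$ has sum $q-1$. It follows that $\nu(x)+\nu(y)+\nu(z)=q^n-1$, and so
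\[F_1(x)+F_2(y)+F_3(z)=0.\]
By Lemma~\ref{L:weights}, each column makes a non-negative contribution to this
sum. Every column therefore has weight zero, and so lies in $T$. As $S$ is
induced in $T^n$, we get $e=e'=e''$.

The triples $(a(x),b(y),c(z))$ thus form a tri-coloured sum-free set of size
$|S'|$ in $\Z_N$.
\end{proof}

\section{Putting the pieces together}

All that is left is to balance the number of digits against the size of the
base.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Write $\ell=\log N$, and set $r=\lceil\sqrt{2\ell/3}\,\rceil$ and $n=3r$. Let
$q$ be the largest integer congruent to 2 modulo 3 for which $4nq^{n+2}\le N$.
Then $\log q\le\ell/n$, and $\log q=(\frac12+o(1))r$.

For large $N$ we therefore have $n\le q\le16^r$ and $(1+3/q)^{n+2}\le2$. By the
maximality of $q$,
\[N<4n(q+3)^{n+2}\le8nq^{n+2}.\]
Corollaries~\ref{C:hash} and~\ref{C:embed} now give
\[\frac{\sfs(\Z_N)}N\ge\frac{q^n2^{-r-O(\sqrt r)}}{(3n)^3\cdot8nq^{n+2}}
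\ge2^{-r-2\ell/n-O(\sqrt r)}.\]
Finally, $r\le\sqrt{2\ell/3}+1$ and $2\ell/n\le\sqrt{2\ell/3}$. So
$r+2\ell/n\le\sqrt{8\ell/3}+1$, while $\sqrt r=O(\ell^{1/4})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:removal}]
Let $M=\lceil\epsilon^{-\kappa\log(1/\epsilon)}\rceil$. By Theorem~\ref{T:main},
$\Z_M$ has a tri-coloured sum-free set $\{(a_i,b_i,c_i)\}$ whose size $k$
satisfies
\[k/M\ge\epsilon^{\sqrt{8\kappa/3}+o(1)}.\]
As $\kappa<3/8$, this exceeds $28\epsilon$ once $\epsilon$ is small. The $a_i$
are distinct, as are the $b_i$ and the $c_i$. We represent them by integers in
$[M]$.

Given $N\ge14M$, put $K=\lfloor N/(14M)\rfloor$ and $L=KM$. Let
$A=A_1\cup A_2\cup A_3$, where
\begin{align*}
A_1&=\{x\in[3L,4L):x\equiv a_i\!\!\pmod M\text{ for some }i\},\\
A_2&=\{y\in[9L,10L):y\equiv b_i\!\!\pmod M\text{ for some }i\},\\
A_3&=\{z\in[12L,14L):z\equiv-c_i\!\!\pmod M\text{ for some }i\}.
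\end{align*}
Two elements of $A_1$ have their sum in $[6L,8L)$. A sum of two elements of
$A_2$, or a sum involving $A_3$, is at least $15L$. So a solution to $x+y=z$ in
$A$ has one summand in $A_1$, the other in $A_2$, and $z\in A_3$. Reducing
modulo $M$ shows that all three have the same index $i$. The number of solutions
is therefore at most
\[2kK^2\le N^2/M\le\epsilon^{\kappa\log(1/\epsilon)}N^2.\]

On the other hand, the pairs $x=3L+a_i+Mt$ and $y=9L+b_i+Mt$, for $t\in[K]$,
give $kK$ pairwise disjoint solutions. Making $A$ sum-free requires deleting an
element of each, and $kK\ge kN/(28M)>\epsilon N$.
\end{proof}

A different choice of digits can improve Theorem~\ref{T:main} only a little. If
every column of $(x,y,z)$ has sum $q-1$, then one of the three words has digit
sum at most $n(q-1)/3$, and there are at most $\theta_q^n$ such words. So an
induced set has at most $3\theta_q^n$ members, whatever $T$ is. Since
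$\theta_q/q\to0.8414\ldots$, a construction of this form whose leading digit
takes about $q^2$ values cannot bring the constant below $1.41$. We do not know
whether that value can be reached, or whether $\sfs(\Z_N)$ can be as large as
$N2^{-o(\sqrt{\log N})}$.

\end{document}
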